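\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TL}{\mathcal{TL}}

\begin{document}
\title{Chirality and loops on the principal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penneys' triple point obstruction computes the chirality of a subfactor planar algebra from its principal graphs.
The original proof rests on a quadratic skein relation of Liu and on a coefficient of the Jones-Wenzl projection.
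We give a linear proof which needs neither.
The formula comes from comparing a row and a column of a $3\times 3$ matrix whose rows and columns sum to zero, and one argument covers all parities and dual data.
\end{abstract}

\section{Introduction}

The classification of small index subfactors, begun above index 4 by Haagerup \cite{Haa} and surveyed in \cite{JMS}, depends on tests which exclude a candidate principal graph after inspecting a small part of it.
For triple points, such tests were found by Ocneanu (see \cite{Haa}), Jones \cite{Jon}, Morrison-Penneys-Peters-Snyder \cite{MPPS}, and Snyder \cite{Sny}.
In the case of an initial triple point, Penneys \cite{Pen} derived all of them from a single formula, which was later used in the classification up to index $5\frac14$ \cite{AMP}.

This article gives a simpler proof of that formula.
Let $n\geq 2$, and let $\cP_\bullet$ be a subfactor planar algebra whose principal graphs $(\Gamma_+,\Gamma_-)$ have an initial triple point at depth $n-1$.
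Up to depth $n$, the graph $\Gamma_+$ is
$$
\begin{tikzpicture}[baseline=-.1cm,xscale=1.3]
\draw (0,0)--(1,0) (2,0)--(3,0)--(4,.5) (3,0)--(4,-.5);
\foreach \x/\y in {0/0,1/0,2/0,3/0,4/.5,4/-.5}{\node[circle,fill,inner sep=1.2pt] at (\x,\y) {};}
\node at (1.5,0) {$\cdots$};
\node at (0,-.3) {\scriptsize $0$};
\node at (1,-.3) {\scriptsize $1$};
\node at (2,-.3) {\scriptsize $n-2$};
\node at (2.9,-.3) {\scriptsize $n-1$};
\node at (4.3,-.5) {$P$};
\node at (4.3,.5) {$Q$};
\end{tikzpicture}
$$
and $\Gamma_-$ is the same with $\check P,\check Q$ in place of $P,Q$.
Put $r=\Tr(Q)/\Tr(P)$ and $A=rP-Q$, and define $\check r,\check A$ likewise.
The one click rotation sends $A$ to $\sqrt{r/\check r}\,\sigma_A\check A$ for a phase $\sigma_A$, called the \underline{chirality} (see Subsection \ref{sec:Chirality}).

\begin{thm*}[Penneys]
Let $R$ range over the neighbors of $P$ at depth $n+1$, and let $m_R$ be the number of edges from $P$ to $R$.
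Assume that each dual vertex $\overline R$ has only one neighbor $E(\overline R)$ at depth $n$. Then
$$
(-1)^n\sqrt{r\check r}\,(\sigma_A+\sigma_A^{-1})
=r(\check r-1)[n]+(1+r)\sum_R m_R\lambda_R\Tr(R),
$$
where $[n]$ is the trace of the triple point, and $\lambda_R$ is $\check r$ or $-1$ according as the dual of $E(\overline R)$ is $\check P$ or $\check Q$.
\end{thm*}

We obtain this from Theorem \ref{thm:Main}, which holds with no assumption on the graphs beyond depth $n$.
Corollary \ref{cor:Penneys} converts the result into the three equations of \cite[Theorem 3.3]{Pen} and the evaluation in \cite[Remark 3.4]{Pen}.
(One printed sign there needs correcting; see Remark \ref{rem:Sign}.)
We do not treat the separate quadruple point obstruction of \cite{Pen}.

The proof in \cite{Pen} derives Liu's quadratic relation from a generalization of Wenzl's relation.
It then expands that relation in three cases, using the formula for $\check A^2$ and a quoted coefficient of the Jones-Wenzl projection.
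Here we regard $A$ as a function on loops in $\Gamma_+$, normalized so that its sum over the backtracks at any point of a loop is zero.
Its values on the loops from the vertex $1$ which backtrack twice at the triple point then form a $3\times 3$ matrix with zero row and column sums.
Subtracting a column from a row leaves four entries.
Two of them are traces at depth $n+1$.
The other two give $\sigma_A$ and $\sigma_A^{-1}$, because a backtrack slides down the initial arm at the cost of a sign per step.
A count of traces finishes the proof, and no identity between quantum integers is needed.

The passage to loops is not new.
Up to normalization, our function is the image of $A$ under the graph planar algebra embedding \cite{JP}.
We do not use the embedding theorem, since the three rules we need are checked directly in Lemma \ref{lem:Rules}.
Moving backtracks along an arm is a technique of Morrison-Penneys \cite[Appendix A]{MP}.
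The closest earlier argument is Morrison's \cite{Mor}, which uses the same linear relations for a family of graphs with $n=4$, and then solves the quadratic equation for $A^2$ to find the remaining values.
Snyder \cite{Sny}, following \cite{IJMS}, reads the chirality from a different $3\times3$ matrix, the unitary branch matrix of the connection, when there is a singly valent vertex at depth $n$.
The contribution of this article is to show that the linear relations and one count of traces already give Penneys' formula in general.

\section{Background}

For subfactor planar algebras and their principal graphs, see \cite{Jon,JMS}.

\subsection{Notation}

We work in the semisimple category of projections of $\cP_\bullet$, composing morphisms from bottom to top.
The modulus is $[2]$, where $[k]=(q^k-q^{-k})/(q-q^{-1})$, and $\Tr$ is the unnormalized trace.
We write $X$ for a single strand, with whichever shading fits, and $x\otimes 1$ and $1\otimes x$ for $x$ with a strand added on the right and on the left.

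Each vertex $v$ of $\Gamma_\pm$ is represented by a minimal projection, of trace $d_v$.
At depths $0$ and $1$ we take the empty diagram and $X$.
The number of edges from $v$ to $w$ is $\dim\Hom(w,v\otimes X)$.

The one click rotation $\cF$ bends the bottom left string of a box up and the top right string down.
It is unitary for the inner product $\Tr(y^*x)$, preserves the Temperley-Lieb subalgebra $\TL_\bullet$, and satisfies $\cF(x)^*=\cF^{-1}(x^*)$.
The dual of a $k$-box $x$ is $\overline x=\cF^k(x)$.
Duality reverses products and tensor products, and it preserves traces and the depths of vertices.

\subsection{Low weight vectors and chirality}\label{sec:Chirality}

From now on, $\Gamma_\pm$ begin as in the introduction.
Thus $\cP_{k,\pm}=\TL_{k,\pm}$ for $k<n$, and both triple points have trace $[n]$.
The projections $P,Q$ are minimal and central in $\cP_{n,+}$, with $d_P+d_Q=[n+1]$.
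The traceless element $A=rP-Q$ spans the orthogonal complement of $\TL_{n,+}$, and $\Tr(A^2)=r[n+1]$.
Capping two adjacent strings of $A$ gives an $(n-1)$-box orthogonal to Temperley-Lieb, so \emph{every cap kills $A$}.
The same statements hold with checks.

Since $\cF$ is unitary, $\cF(A)=\sqrt{r/\check r}\,\sigma_A\check A$ for a unique $\sigma_A$ of modulus one.
Taking adjoints gives $\cF^{-1}(A)=\sqrt{r/\check r}\,\sigma_A^{-1}\check A$.
Hence
\begin{equation}\label{eqn:Rotate}
\cF(A_\pm)=\sigma_A A_\mp,
\qquad\text{where } A_+=\sqrt{\check r/r}\,A \text{ and } A_-=\check A.
\end{equation}
In particular, the rotational eigenvalue of $A$ is $\omega_A=\sigma_A^2$.

\subsection{Evaluation on loops}

For adjacent vertices $v,w$ of $\Gamma_+$ with $v$ even, choose a basis $(t_e)$ of $\Hom(w,v\otimes X)$, indexed by the edges $e\colon v\to w$, with $\Tr(t_f^*t_e)=\delta_{e,f}$.
For the reversed edges, bend the $X$ strand of the adjoint:
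$$
t_{e^{-1}}=(t_e^*\otimes 1)(1_v\otimes\cup)\in\Hom(v,w\otimes X).
$$
By isotopy, these again form an orthonormal basis, and the same formula recovers $t_e$ from $t_{e^{-1}}$.
Since $w$ is minimal, $\sqrt{d_w}\,t_e$ is an isometry.
So for every vertex $v$, the decomposition of $v\otimes X$ into its simple summands reads
\begin{equation}\label{eqn:Complete}
\sum_{e\colon v\to w} d_w\,t_et_e^*=1_v\otimes 1,
\end{equation}
where the sum is over all edges leaving $v$.

For a path $\pi$ through $v_0,\dots,v_k$, put $d_\pi=d_{v_1}\cdots d_{v_k}$, and define $t_\pi\colon v_k\to v_0\otimes X^{\otimes k}$ by $t_{\pi e}=(t_\pi\otimes 1)t_e$.
Then $p_\pi=d_\pi t_\pi t_\pi^*$ is a projection isomorphic to $v_k$, and $\sum_e p_{\pi e}=p_\pi\otimes 1$.

\begin{defn}
Let $\gamma=e_1\cdots e_{2n}$ be a loop through $v_0,v_1,\dots,v_{2n}=v_0$.
Write $\gamma=\pi\rho^{-1}$ with $\pi,\rho$ of length $n$.
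The \underline{wheel} of $\gamma$ is the scalar
$$
W(\gamma)=d_\gamma\Tr\big(t_\rho^*(1_{v_0}\otimes A_\pm)t_\pi\big)
=d_\gamma\;
\begin{tikzpicture}[baseline=-.1cm]
\draw[very thick] (0,0) circle (1.3);
\foreach \a in {30,90,150,210,270,330}{\draw (0,0)--(\a:1.3); \fill (\a:1.3) circle (.07);}
\filldraw[fill=white,thick] (0,0) circle (.45);
\node at (0,0) {$A_\pm$};
\node at (180:.62) {$\star$};
\node at (.9,.1) {$\vdots$};
\node at (180:1.58) {\scriptsize $v_0$};
\node at (240:1.55) {\scriptsize $v_1$};
\node at (300:1.55) {\scriptsize $v_2$};
\node at (120:1.62) {\scriptsize $v_{2n-1}$};
\node at (210:1.65) {\scriptsize $t_{e_1}$};
\node at (270:1.6) {\scriptsize $t_{e_2}$};
\node at (150:1.72) {\scriptsize $t_{e_{2n}}$};
\end{tikzpicture}\,,
$$
where the hub is $A_+$ if $v_0$ is even and $A_-$ if $v_0$ is odd.
The distinguished interval $\star$ of the hub faces the base point $v_0$.
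\end{defn}

\begin{lem}\label{lem:Rules}
The function $W$ obeys the following rules.
\begin{enumerate}[(1)]
\item (Backtracking)
If $\gamma_1\gamma_2$ is a loop of length $2n-2$ and $\gamma_1$ ends at $v$, then $\sum_e W(\gamma_1ee^{-1}\gamma_2)=0$, summing over the edges leaving $v$.
\item (Rotation)
$W(e_1e_2\cdots e_{2n})=\sigma_A W(e_2\cdots e_{2n}e_1)$.
\item (Retracing)
If $\pi$ is a path through $v_0,\dots,v_n$, then
$$
W(\pi\pi^{-1})=d_{v_0}\cdots d_{v_{n-1}}\Tr\big(p_\pi(1_{v_0}\otimes A_\pm)\big).
$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) The part of the wheel which depends on $e\colon v\to w$ is $d_w(t_e\otimes 1)t_{e^{-1}}$.
By \eqref{eqn:Complete}, these sum to $1_v\otimes\cup$, which caps the hub.

(2) The diagram with hub $A_\pm$ facing $v_0$ is the diagram with hub $\cF(A_\pm)=\sigma_AA_\mp$ facing $v_1$, and $d_\gamma$ does not depend on the base point.

(3) Take $\rho=\pi$ in the definition, and note that $d_{\pi\pi^{-1}}=d_\pi\, d_{v_0}\cdots d_{v_{n-1}}$.
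\end{proof}

\section{Initial triple points}

Up to depth $n$ there are no multiple edges, so we name paths there by their vertices.
We abbreviate the triple point $n-1$ to $b$, and its neighbor $n-2$ to $O$.
If $\pi$ is $(0,1,\dots,b,P)$ or $(1,\dots,b,P)$, then $p_\pi$ is a projection in $\cP_{n,+}$ isomorphic to the central projection $P$, so $p_\pi=P$.
The same goes for $Q$.

\begin{defn}
Let $z\in\cP_{n+1,+}$ be the central projection onto the summands at depth $n+1$.
Put $P'=z(P\otimes 1)$ and $Q'=z(Q\otimes 1)$, so that $z=P'+Q'$, and let
$$
\alpha=\Tr\big(P'(1\otimes\check A)\big),\qquad
\beta=\Tr\big(Q'(1\otimes\check A)\big).
$$
\end{defn}

\begin{thm}\label{thm:Main}
At any initial triple point,
\begin{equation}\label{eqn:Main}
(-1)^n\sqrt{r\check r}\,(\sigma_A+\sigma_A^{-1})=r(\check r-1)[n]+(1+r)\alpha.
\end{equation}
Under the hypothesis of the theorem in the introduction, $\alpha=\sum_R m_R\lambda_R\Tr(R)$.
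\end{thm}
\begin{proof}
For $S,T\in\{O,P,Q\}$, let
$$
M_{ST}=W(1,\dots,b,S,b,T,b,\dots,1).
$$
By backtracking at $b$, every row and column of $M$ sums to zero.
Subtracting the sum of column $Q$ from the sum of row $P$ gives
\begin{equation}\label{eqn:RowColumn}
M_{PP}-M_{QQ}=M_{OQ}-M_{PO}.
\end{equation}
We evaluate these four entries, writing $K=d_1\cdots d_{n-1}\,d_P$.

The middle of the loop defining $M_{PP}$ is the backtrack $P,b,P$.
The other backtracks at $P$ lead to depth $n+1$.
They give the retraced loops $(1,\dots,b,P,R,P,b,\dots,1)$, one for each edge $P\to R$, whose path projections add up to $P'$.
We argue likewise at $Q$, where $d_Q=rd_P$.
Rules (1) and (3) then give
$$
M_{PP}=-K\alpha,\qquad M_{QQ}=-Kr\beta.
$$

At a two-valent vertex $k$, where $1\leq k\leq n-2$, rule (1) says
$$
W(\dots,k,k+1,k,\dots)=-W(\dots,k,k-1,k,\dots).
$$
Applying this for $k=n-2,\dots,1$ slides the backtrack $b,O,b$ down the arm until it becomes $1,0,1$.
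The resulting loop differs from one of the loops $\gamma_S=(0,1,\dots,b,S,b,\dots,1,0)$ by a single shift of the base point.
Thus rule (2) gives
\begin{align*}
M_{OQ}&=(-1)^nW(1,0,1,\dots,b,Q,b,\dots,1)=(-1)^n\sigma_AW(\gamma_Q),\\
M_{PO}&=(-1)^nW(1,\dots,b,P,b,\dots,1,0,1)=(-1)^n\sigma_A^{-1}W(\gamma_P).
\end{align*}
Since $\Tr(PA)=rd_P=-\Tr(QA)$, rule (3) gives $W(\gamma_P)=K\sqrt{r\check r}=-W(\gamma_Q)$.
So \eqref{eqn:RowColumn}, divided by $-K$, is
\begin{equation}\label{eqn:Difference}
\alpha-r\beta=(-1)^n\sqrt{r\check r}\,(\sigma_A+\sigma_A^{-1}).
\end{equation}

Next we count traces.
For $S\in\{\check P,\check Q\}$, the dual of $1\otimes S$ is $\overline S\otimes 1$, which consists of one copy of a triple point, of trace $[n]$, and summands at depth $n+1$.
Hence $\Tr(z(1\otimes S))=[2]\Tr(S)-[n]$.
As $\check A=\check r\check P-\check Q$ is traceless,
\begin{equation}\label{eqn:Sum}
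\alpha+\beta=\Tr\big(z(1\otimes\check A)\big)=-(\check r-1)[n].
\end{equation}
Eliminating $\beta$ between \eqref{eqn:Difference} and \eqref{eqn:Sum} proves \eqref{eqn:Main}.

For the last statement, write $P'$ as a sum of minimal projections, with $m_R$ copies of each $R$.
By hypothesis, all copies of $\overline R$ in $X^{\otimes(n+1)}$ lie under $E(\overline R)\otimes 1$.
Dually, all copies of $R$ lie under $1\otimes\overline{E(\overline R)}$, where $1\otimes\check A$ acts as the scalar $\lambda_R$.
So each copy contributes $\lambda_R\Tr(R)$ to $\alpha$.
\end{proof}

This proves the theorem in the introduction.
To restate it in the form given in \cite{Pen}, we adopt the conventions of that article:
\begin{itemize}
\item for $n$ odd, the labels are chosen with $\check P=\overline P$;
\item $A_0$ is $\check A$ for $n$ even, and $A$ for $n$ odd;
\item $\cap_{n+1}$ closes the rightmost string of an $(n+1)$-box.
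\end{itemize}
We write $c(x)=\Tr(xA_0)/\Tr(A_0^2)$ for the coefficient of $A_0$ in an $n$-box $x$ modulo Temperley-Lieb, and we put $C=c(\cap_{n+1}(\overline{P'}))$.

\begin{cor}\label{cor:Penneys}
If $n$ is even and $\overline P=P$, then
\begin{equation}\tag{E}
(\check r-1)\frac{r}{\check r}-\frac{\sigma_A+\sigma_A^{-1}}{[n]}\frac{\sqrt r}{\sqrt{\check r}}
=-(1+r)\frac{[n+1]}{[n]}\,C.
\end{equation}
If $n$ is even and $\overline P=Q$, then $r=\check r=1$ and
\begin{equation}\tag{$\overline{\text{E}}$}
\frac{\sigma_A+\sigma_A^{-1}}{[n]}=-2\frac{[n+1]}{[n]}\,C.
\end{equation}
If $n$ is odd, then $r=\check r$ and
\begin{equation}\tag{O}
(r-1)+\frac{\sigma_A+\sigma_A^{-1}}{[n]}=-(1+r)\frac{[n+1]}{[n]}\,C.
\end{equation}
Under the hypothesis of the theorem in the introduction,
$$
C=\sum_R\frac{m_R\Tr(R)}{\Tr(E(\overline R))}\,c\big(E(\overline R)\big).
$$
\end{cor}
\begin{proof}
If $n$ is odd, then $r=\check r$ and $\overline A=\check A$.
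If $n$ is even, then by \eqref{eqn:Rotate} duality multiplies both $A$ and $\check A$ by $\sigma_A^n$.
So it either fixes all of $P,Q,\check P,\check Q$, or it exchanges both pairs, in which case $r=\check r=1$ and $\sigma_A^n=-1$.
Thus $\Tr(A_0^2)=\check r[n+1]$ and $\overline{A_0}=\varepsilon\check A$, where $\varepsilon=-1$ in the second case of the statement and $\varepsilon=1$ in the other two.
Taking duals inside the trace,
$$
\check r[n+1]\,C=\Tr\big(\overline{P'}(A_0\otimes 1)\big)=\Tr\big(P'(1\otimes\overline{A_0})\big)=\varepsilon\alpha.
$$
Substituting in \eqref{eqn:Main} and dividing by $\check r[n]$ gives all three equations.
Finally, $\cap_{n+1}$ sends a copy of $\overline R$ under $E(\overline R)\otimes 1$ to a multiple of the minimal projection $E(\overline R)$, and it preserves traces.
This gives the formula for $C$.
\end{proof}

\begin{rem}\label{rem:Sign}
In the arXiv version of \cite{Pen}, Equation (O) has a minus sign in front of $\sigma_A+\sigma_A^{-1}$.
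The proof given there produces the factor $(-1)^{n-1}$, which agrees with our plus sign, and Example \ref{ex:E6} gives an independent check.
The printed equation holds for the other square root $-\sigma_A$ of $\omega_A$, so conclusions about $\omega_A$ are unaffected.
\end{rem}

\subsection{Earlier triple point obstructions}

As Penneys showed, the obstructions of Ocneanu, Jones, and Snyder for initial triple points are special cases.
To read them from \eqref{eqn:Main}, note that $\Tr(P')=[2]d_P-[n]$, so
\begin{equation}\label{eqn:Trace}
(1+r)\Tr(P')=[n+2]-r[n].
\end{equation}

\begin{cor}[Ocneanu, Penneys]
In the theorem in the introduction, suppose that $r=\check r$ and that every $E(\overline R)$ is dual to $\check P$.
Then $(-1)^n(\sigma_A+\sigma_A^{-1})=[n+2]-[n]$, and $[2]\leq 2$.
\end{cor}
\begin{proof}
Here $\alpha=r\Tr(P')$, so the equation follows from \eqref{eqn:Main} and \eqref{eqn:Trace}.
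Its right hand side is $q^{n+1}+q^{-n-1}$, which exceeds $2$ when $[2]>2$.
\end{proof}

\begin{cor}[Jones, Snyder]
If $P$ is singly valent, then $r=[n+2]/[n]$ and
$$
\check r+\frac1{\check r}=2+\frac{\omega_A+\omega_A^{-1}+2}{[n][n+2]}.
$$
\end{cor}
\begin{proof}
Since $P'=0$, Equation \eqref{eqn:Trace} gives $r$, and $\alpha=0$. Now square \eqref{eqn:Main}.
\end{proof}

\subsection{Checking the formula on two examples}

\begin{ex}[Haagerup]
Here $n=4$ and $r=1$.
Let $\check P$ be the singly valent vertex at depth $4$ of $\Gamma_-$, so $\check r=[6]/[4]$.
Both $\check P$ and $\check Q$ are self-dual, so the one neighbor $R$ of $P$ at depth $5$ has $\lambda_R=-1$.
By \eqref{eqn:Trace}, $2\alpha=[4]-[6]$.
The right hand side of \eqref{eqn:Main} vanishes, and we recover the known value $\omega_A=-1$.
\end{ex}

\begin{ex}[$E_6$]\label{ex:E6}
Here $n=3$ and $q=\exp(\pi i/12)$.
Let $P$ be the singly valent vertex at depth $3$, and let $\check P=\overline P$.
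Then $r=\check r=[5]/[3]$ and $\alpha=0$, so \eqref{eqn:Main} gives $\sigma_A+\sigma_A^{-1}=[3]-[5]=-1$.
Hence $\sigma_A^3=1$, as it must be, since $\cF^3(A)=\overline A=\check A$.
The opposite sign in (O) would give $\sigma_A^3=-1$.
\end{ex}

\end{document}
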